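\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amstext}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title[Milnor and Tjurina numbers of complete intersection surfaces]
{Quotient of the Milnor and Tjurina numbers for a complete intersection
surface in $\left(\C^{N},0\right)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Almir\'on's problem in dimension two and in every codimension $r$.
An isolated complete intersection surface singularity satisfies
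$\mu/\tau<\frac{6(r+1)}{3r+5}$, and every number between $1$ and this bound is
a limit of such quotients.
\end{abstract}

\maketitle

\section*{Introduction}

Dimca and Greuel \cite{DG} asked whether the Milnor and Tjurina numbers of a
germ of plane curve always satisfy $\mu/\tau<4/3$. Almir\'on proved that they
do, and raised the general question \cite[Problem 1]{Alm}: for isolated
complete intersection singularities of dimension $n$ and codimension $r$, is
there a rational number $c<1$ such that $\mu-\tau<c\mu$, with $\mu/\tau$
tending to $1/(1-c)$ along some family of unbounded multiplicity? Ma and Zuo
\cite{MZ} recently answered it for $r=1$. For surfaces in $\C^{3}$ their bound
is $\mu/\tau<3/2$, and it is optimal by an example of Wahl
\cite[Example 4.7]{Wah85}. As far as we know, the optimal constant had not been
determined in any positive dimension when $r\geq2$.

We solve the problem for $n=2$ and every $r$. The answer is
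$c=\frac{3r+1}{6r+6}$, that is,
\[
\frac{\mu}{\tau}<\frac{6(r+1)}{3r+5},
\]
and the limits of these quotients fill the whole interval between $1$ and the
bound (Theorem \ref{thm.main}). In particular $\mu<2\tau$ for every isolated
complete intersection surface singularity, and $2$ cannot be lowered. The
other dimensions are not treated here.

The bound does not follow from an inequality between $\mu$ and the geometric
genus alone, since the one that would be needed is false for $r\geq2$
\cite{KN}. It can be obtained by combining a theorem of Enokizono \cite{Eno}
with the full form of an inequality of Wahl, which seems to have gone
unnoticed. We derive it instead from a new inequality, which is an equality
for singularities of arbitrarily large multiplicity in each codimension
(Theorem \ref{thm.ineq}). For the optimality, we count the multiples of the
Euler vector field that are lost when a cone is perturbed. This gives the
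minimal Tjurina number and the number of moduli of the ordinary singularities
of any multidegree (Theorem \ref{thm.ordinary} and Proposition
\ref{prop.moduli}).

\section{Notation}

Let $r\geq1$ and $N=r+2$. Throughout,
\[
X=\left\{ f_{1}=\cdots=f_{r}=0\right\} \subset\left(\C^{N},0\right)
\]
is a germ of complete intersection surface whose only singular point is the
origin. It is normal and Gorenstein. The maximal ideal of $\OO_{X}$, or of
$\OO=\C\{x_{1},\ldots,x_{N}\}$, is written $\mm$. The Jacobian matrix $df$ has
$r$ rows and $N$ columns. We use the following invariants:
\begin{itemize}
\item $\mu$ is the Milnor number of $X$, and $\mu'$ is that of a generic
hyperplane section;
\item $\tau=\dim\OO_{X}^{r}/df\left(\OO_{X}^{N}\right)$ is the Tjurina number;
\item $\nu\geq2$ is the multiplicity and $p_{g}$ is the geometric genus;
\item $K$ is the canonical cycle of the minimal resolution $\widetilde{X}$,
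$s\geq1$ is the number of components of its exceptional set, and $b$ is the
first Betti number of this set. The number $b$ is the same on every resolution.
\end{itemize}

We rely on three classical results. The first is the formula of L\^e and Greuel
\cite{Le,Gre}. Let $W=\{u_{1}=\cdots=u_{k}=0\}$ and $W'=W\cap\{u_{k+1}=0\}$ be
isolated complete intersection singularities of codimensions $k$ and $k+1$.
Then
\begin{equation}
\mu(W)+\mu(W')=\dim\OO_{W}/\left(\text{maximal minors of }
d(u_{1},\ldots,u_{k+1})\right),\label{eq.LG}
\end{equation}
where the Milnor number of a germ of dimension zero is its length minus one.
The second is the formula of Laufer \cite{Lau}, extended to complete
intersections by Wahl \cite{Wah81}:
\begin{equation}
\mu=12p_{g}+K^{2}+s-b.\label{eq.Laufer}
\end{equation}
The third is
\begin{equation}
0\leq\mu-\tau\leq2p_{g}-b,\label{eq.Wahl}
\end{equation}
with $\mu=\tau$ when $X$ is quasi-homogeneous; see \cite{LS,Wah85}. The upper
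bound is \cite[Corollary 2.9]{Wah85}.

Finally, for two exceptional cycles $A$ and $B$ on a resolution of $X$, we set
\[
\left\langle A,B\right\rangle =-A\cdot B,\qquad
\left\Vert A\right\Vert ^{2}=\left\langle A,A\right\rangle .
\]
This form is positive definite.

\section{Jacobian cycles of $X$: a bound for the canonical cycle.}

For $k=1,\ldots,r$, let $J_{k}\subset\OO_{X}$ be the ideal of the $k\times k$
minors of $d(f_{1},\ldots,f_{k})$, and set $J_{0}=\OO_{X}$. These ideals
decrease with $k$. They have finite colength, because $df$ has rank $r$ on
$X\setminus\{0\}$. Choose a resolution $\pi:Y\to X$, with exceptional set $E$,
on which $\mm$ and the $J_{k}$ become invertible:
\[
\mm\OO_{Y}=\OO_{Y}(-H),\qquad J_{k}\OO_{Y}=\OO_{Y}(-Z_{k}).
\]
We call the effective cycles $A_{k}=Z_{k}-Z_{k-1}$ the \emph{Jacobian cycles}.
Their sum is $Z=Z_{r}$. We will use them to prove the following estimate.

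\begin{prop}
\label{prop.K}The canonical cycle of the minimal resolution satisfies
\[
-K^{2}\leq\frac{2r\mu-2\mu'}{r+1}-\nu+2.
\]
\end{prop}

We first express $\nu$, $\mu'$ and $\mu$ as intersection numbers. For $r=1$
these are formulas of Teissier \cite{Tei}. In general, the last one computes a
Buchsbaum--Rim multiplicity, in the spirit of \cite{KT}.

\begin{lem}
\label{lem.numbers}One has
\[
\left\Vert H\right\Vert ^{2}=\nu,\qquad
\left\langle Z,H\right\rangle =\mu'+\nu-1,\qquad
\left\Vert Z\right\Vert ^{2}+\sum_{k=1}^{r}\left\Vert A_{k}\right\Vert ^{2}
=2\left(\mu+\mu'\right).
\]
\end{lem}

\begin{proof}
Let $\mathcal{E}_{k}\subset\OO_{Y}^{k}$ be the sheaf generated by the columns of
$d(f_{1},\ldots,f_{k})$. Near any point of $Y$, one of the minors generates
$J_{k}\OO_{Y}$, and by Cramer's rule its $k$ columns form a basis of
$\mathcal{E}_{k}$. Thus $\mathcal{E}_{k}$ is locally free, with determinant
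$\OO_{Y}(-Z_{k})$. The projection $\mathcal{E}_{k}\to\mathcal{E}_{k-1}$ is onto,
and comparing determinants shows that its kernel is the ideal
$\OO_{Y}(-A_{k})$. Write $\mathcal{E}=\mathcal{E}_{r}$. Then
$\mathcal{Q}=\OO_{Y}^{r}/\mathcal{E}$ has a filtration with quotients
$\OO_{A_{1}},\ldots,\OO_{A_{r}}$.

The kernel of $\OO_{Y}^{N}\to\mathcal{E}$ is a subbundle of rank $2$. The linear
forms on $\C^{N}$ that vanish on its fiber at some point of $E$ make up a set
of dimension at most $1+(N-2)$. Choose a generic linear form $\ell$, in
particular outside this set, and coordinates such that $\ell=x_{N}$. Let $\Phi$
be the matrix of the first $r+1$ columns of $df$. These columns generate
$\mathcal{E}$ along $E$, hence everywhere if we take a small Stein
representative of $X$. So there is an exact sequence
\begin{equation}
0\to\OO_{Y}(Z)\to\OO_{Y}^{r+1}\xrightarrow{\ \Phi\ }\mathcal{E}\to0,
\label{eq.seq}
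\end{equation}
and the ideal $J\subset\OO_{X}$ of the maximal minors of $\Phi$ satisfies
$J\OO_{Y}=\OO_{Y}(-Z)$.

Let $C=X\cap\{\ell=0\}$, with strict transform $\widetilde{C}$. The divisor of
$\ell\circ\pi$ is $H+\widetilde{C}$, so
$\left\langle B,H\right\rangle =B\cdot\widetilde{C}$ for every exceptional cycle
$B$. For $B=H$ this is the multiplicity $\nu$. For $B=Z$ it is the colength in
$\OO_{C}$ of a generic linear combination of the maximal minors of $\Phi$. Such
a combination is the determinant of $d(f,\ell,\ell')$ for a generic linear form
$\ell'$. By (\ref{eq.LG}), its colength is $\mu'+\nu-1$.

It remains to prove the third formula. By (\ref{eq.LG}), the length of
$\OO_{X}/J$ is $\mu+\mu'$. The ideal $J$ has grade $2$, so the Hilbert--Burch
complex of $\Phi$ resolves $\OO_{X}/J$, and
\[
\OO_{X}^{r}/\Phi\left(\OO_{X}^{r+1}\right)\simeq
\textup{Ext}_{\OO_{X}}^{2}\left(\OO_{X}/J,\OO_{X}\right).
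\]
Since $\OO_{X}$ is Gorenstein, this module also has length $\mu+\mu'$. We now
compute this length on $Y$. The cohomology sequences of (\ref{eq.seq}) and of
$0\to\mathcal{E}\to\OO_{Y}^{r}\to\mathcal{Q}\to0$ give
\begin{align*}
\dim H^{0}(\mathcal{E})/\Phi\left(\OO_{X}^{r+1}\right)
& =h^{1}\left(\OO_{Y}(Z)\right)-(r+1)p_{g}+h^{1}(\mathcal{E}),\\
\dim\OO_{X}^{r}/H^{0}(\mathcal{E})
& =\chi(\mathcal{Q})+rp_{g}-h^{1}(\mathcal{E}).
\end{align*}
As $X$ is normal, $H^{0}\left(\OO_{Y}(Z)\right)=\OO_{X}$, and therefore
$h^{1}\left(\OO_{Y}(Z)\right)-p_{g}=-\chi\left(\OO_{Z}(Z)\right)$. Adding the two
equalities and applying Riemann--Roch, we find
\[
\mu+\mu'=\sum_{k}\chi\left(\OO_{A_{k}}\right)-\chi\left(\OO_{Z}(Z)\right)
=-\frac{1}{2}\sum_{k}A_{k}\cdot\left(A_{k}+K_{Y}\right)
-\frac{1}{2}Z\cdot\left(Z-K_{Y}\right).
\]
The terms in $K_{Y}$ cancel because $Z=\sum_{k}A_{k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.K}]
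Let $\omega$ be the standard generator of the dualizing module of $X$, and let
$K_{Y}$ be the divisor of $\pi^{*}\omega$. On $X$, the form
$dx_{i}\wedge dx_{j}$ is, up to sign, the product of $\omega$ by the
complementary maximal minor of $df$. Let $\{t=0\}$ be a component of $E$, and
let $m\geq1$ be its coefficient in $H$. Each $x_{i}$ is divisible by $t^{m}$,
so each $dx_{i}\wedge dx_{j}$ is divisible by $t^{2m-1}$, hence by $t^{m}$. We
obtain the usual lower bound for the Mather discrepancy,
\[
K_{Y}+Z\geq H.
\]

Let $\sigma:Y\to\widetilde{X}$ be the contraction onto the minimal resolution,
and set $P=-\sigma^{*}K$. By minimality, $K$ has non-negative degree on every
exceptional curve, so $\left\langle P,B\right\rangle \geq0$ for every effective
exceptional cycle $B$. Moreover, $K_{Y}+P$ is contracted by $\sigma$, so it is
orthogonal to $P$. It follows that
\[
\left\Vert P\right\Vert ^{2}=\left\langle P,-K_{Y}\right\rangle
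\leq\left\langle P,Z-H\right\rangle
\leq\left\Vert P\right\Vert \left\Vert Z-H\right\Vert .
\]
With Lemma \ref{lem.numbers}, this gives
\[
-K^{2}=\left\Vert P\right\Vert ^{2}\leq\left\Vert Z-H\right\Vert ^{2}
=\left\Vert Z\right\Vert ^{2}-2\mu'-\nu+2.
\]
Finally, $\left\Vert Z\right\Vert ^{2}\leq r\sum_{k}\left\Vert A_{k}\right\Vert ^{2}$
by the Cauchy--Schwarz inequality. The last formula of the lemma then yields
$\left\Vert Z\right\Vert ^{2}\leq\frac{2r}{r+1}\left(\mu+\mu'\right)$, and the
proposition follows.
\end{proof}

\begin{example}
For the cone over a smooth plane curve of degree $d\geq2$, one has
$\mu=(d-1)^{3}$, $\mu'=(d-1)^{2}$ and $\nu=d$. Both sides of the inequality of
Proposition \ref{prop.K} are equal to $d(d-2)^{2}$.
\end{example}

\section{Ordinary singularities.}

\subsection{Definition of an ordinary singularity.}

Fix integers $d_{1},\ldots,d_{r}\geq2$.

\begin{defn}
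The germ $X$ is \emph{ordinary of multidegree} $(d_{1},\ldots,d_{r})$ if each
$f_{i}$ has an initial form $\varphi_{i}$ of degree $d_{i}$, and the scheme
\[
V=\left\{ \varphi_{1}=\cdots=\varphi_{r}=0\right\} \subset\PP^{N-1}
\]
is a smooth curve. It is \emph{of order} $j\geq1$ if moreover
$f_{i}-\varphi_{i}\in\mm^{d_{i}+j}$ for all $i$. Thus every ordinary germ is of
order $1$.
\end{defn}

We set
\[
R=\C[x]/(\varphi)=\bigoplus_{k}H^{0}\left(\OO_{V}(k)\right),\qquad
h_{k}=\dim R_{k},\qquad a=\sum_{i}d_{i}-N.
\]
The ring $R$ is a domain, and the sequence $h_{k}$ is non-decreasing and depends
only on the multidegree. The canonical sheaf of $V$ is $\OO_{V}(a)$, and we
write $g=h_{a}$ for its genus.

Since the $\varphi_{i}$ form a regular sequence, the graded ring of $\OO_{X}$ is
$R$. The blowing-up of the origin is therefore smooth, with exceptional curve
$V$ of self-intersection $-\nu$. It is the minimal resolution. On it, $H=V$,
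and $A_{k}=(d_{k}-1)V$ because $d\varphi$ has rank $r$ along $V$. Adjunction
gives $K=-(a+1)V$, so $p_{g}$ is the colength of $\mm^{a+1}$ in $\OO_{X}$.
Together with Lemma \ref{lem.numbers}, we get
\begin{equation}
\begin{gathered}
\nu=\prod_{i}d_{i},\qquad s=1,\qquad b=2g=a\nu+2,\qquad
p_{g}=\sum_{k\leq a}h_{k},\\
\mu'=(a+1)\nu+1,\qquad
\mu=\nu\Big(\sum_{i\leq k}(d_{i}-1)(d_{k}-1)-a-1\Big)-1.
\end{gathered}
\label{eq.invariants}
\end{equation}
In particular, $X$ has the same Milnor number as the cone $\{\varphi=0\}$.
Notice also that $-K=Z-H$. If all the degrees are equal, so are the $A_{k}$,
and the inequality of Proposition \ref{prop.K} is an equality.

\subsection{Lower bound for the Tjurina number.}

We regard $d\varphi$ as a graded map, whose part of degree $k$ is
\[
d\varphi:R_{k+1}^{N}\longrightarrow\bigoplus_{i}R_{k+d_{i}}.
\]
Its cokernel $T=\bigoplus_{k}T_{k}$ is the Tjurina module of the cone, so
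$\dim T=\mu$. With the same shifts, the $\mm$-adic filtration makes
$df:\OO_{X}^{N}\to\OO_{X}^{r}$ a filtered map, whose graded map is $d\varphi$.

The sheaf map defined by $d\varphi$ is the composite of the two surjections in
the Euler and normal sequences
\begin{gather*}
0\to\OO_{V}\to\OO_{V}(1)^{N}\to\left.\Theta_{\PP^{N-1}}\right|_{V}\to0,\\
0\to\Theta_{V}\to\left.\Theta_{\PP^{N-1}}\right|_{V}\to
\bigoplus_{i}\OO_{V}(d_{i})\to0,
\end{gather*}
where $\Theta_{V}\simeq\OO_{V}(-a)$. The coboundary of the second sequence and
Serre duality define $R$-linear maps
\[
\kappa:T_{k}\longrightarrow H^{1}\left(\Theta_{V}(k)\right)\simeq R_{2a-k}^{*}.
\]
We will use two consequences of these sequences.
\begin{enumerate}
\item If $k<a$, then $H^{0}\left(\Theta_{V}(k)\right)=0$. So the kernel of
$d\varphi$ in degree $k$ consists of the multiples of the Euler vector field
$\sum x_{i}\partial_{x_{i}}$ by elements of $R_{k}$, and has dimension $h_{k}$.
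\item If $k>a$, then $H^{1}\left(\OO_{V}(k)\right)=0$. So $\kappa$ is injective
on $T_{k}$, and $\dim T_{k}\leq h_{2a-k}$.
\end{enumerate}

For $j\geq1$, let us set
\begin{equation}
\rho_{j}=\sum_{k=0}^{2a-j}\min\left(h_{k},h_{2a-j-k}\right)
=\sum_{n=0}^{2a-j}h_{\left\lfloor n/2\right\rfloor }.\label{eq.rho}
\end{equation}
Thus $\rho_{1}=2(p_{g}-g)$, and $\rho_{j}=0$ for $j>2a$.

\begin{prop}
\label{prop.lower}An ordinary germ of order $j$ satisfies
$\tau\geq\mu-\rho_{j}$.
\end{prop}

\begin{proof}
Choose a graded linear section of $\C[x]\to R$. It identifies the completion of
$\OO_{X}$ with $\prod_{k}R_{k}$ as filtered vector spaces. A homogeneous
polynomial $\sum c_{i}\varphi_{i}$ of degree $n$ is equal in $\OO_{X}$ to
$\sum c_{i}(\varphi_{i}-f_{i})$, which lies in $\mm^{n+j}$. Under this
identification, $df-d\varphi$ therefore raises the degree by at least $j$.

Let $\theta=\left\lfloor a-j/2\right\rfloor +1$, so that
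$\theta\leq a<\theta+j$. Divide the source and the target by their parts of
degree at least $\theta+j$. Then $df$ and $d\varphi$ induce two maps $L$ and
$L_{0}$ between the same finite dimensional spaces, and these maps agree in
degrees at least $\theta$. By property (1),
\[
\dim\ker L\geq\dim\ker L_{0}-\sum_{k<\theta}h_{k},
\]
and the same inequality holds for the cokernels. Using property (2), we obtain
\[
\tau\geq\dim\textup{coker}\,L
\geq\mu-\sum_{k\geq\theta+j}\dim T_{k}-\sum_{k<\theta}h_{k}
\geq\mu-\sum_{k\geq\theta}h_{2a-j-k}-\sum_{k<\theta}h_{k}.
\]
The right-hand side is $\mu-\rho_{j}$, because $k<\theta$ if and only if
$k\leq2a-j-k$.
\end{proof}

\subsection{Existence of an extremal singularity.}

We now show that the previous bound is always attained.

\begin{thm}
\label{thm.ordinary}For every multidegree and every $j\geq1$, the minimal
Tjurina number of an ordinary germ of order $j$ is $\mu-\rho_{j}$. In
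particular, the minimal Tjurina number of an ordinary germ is
\[
\tau_{\min}=\mu-2p_{g}+2g=\frac{5\mu-\left(a^{2}-3a+1\right)\nu+11}{6}.
\]
\end{thm}

For $r=j=1$, this is the value $(2d-3)(d^{2}-1)/3$ found by Wahl
\cite[Example 4.7]{Wah85}.

Let $\psi=(\psi_{1},\ldots,\psi_{r})$ be forms of degrees $d_{1},\ldots,d_{r}$.
They define an element of $T_{0}$, hence a linear form $\lambda=\kappa(\psi)$ on
$R_{2a}$. Up to sign, $\lambda$ is the Kodaira--Spencer class of the family of
curves $\{\varphi+t\psi=0\}$ at $t=0$. The case $i=0$ of the next lemma says
that this family has maximal infinitesimal variation of Hodge structure. For
that property, see \cite{FP} for plane curves and \cite{GT,Nis} for more general
curves and complete intersections. We need all the values of $i$, and we get
them by degenerating to a real configuration of lines.

\begin{lem}
\label{lem.Hodge}Suppose $a\geq0$. There exist $\varphi$ defining a smooth
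curve, $\psi$ as above and a linear form $\ell$ such that, for every
$i=0,\ldots,a$, the bilinear form
\[
(u,v)\longmapsto\lambda\left(\ell^{2i}uv\right)
\]
is non-degenerate on $R_{a-i}$.
\end{lem}

\begin{proof}
Choose $\sum d_{k}$ real linear forms, any $N$ of which are independent. Split
them into $r$ groups of sizes $d_{1},\ldots,d_{r}$, and let $\varphi_{k}^{0}$ be
the product of the $k$-th group. At a point of $V_{0}=\{\varphi^{0}=0\}$, at
least one form of each group vanishes, and at most $r+1$ forms vanish in all.
Hence $V_{0}$ is a nodal curve. Its components are real lines and its nodes are
real points. Let $\ell$ be a real linear form that vanishes identically on none
of these lines. It is not a zero divisor in $R^{0}=\C[x]/(\varphi^{0})$.

Choose $\psi$ such that $\varphi^{0}+\psi$ defines a smooth curve. The curves
$V_{t}=\{\varphi^{0}+t\psi=0\}$ form a flat family near $t=0$, and they are
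smooth for small $t\neq0$. A polynomial $u$ of degree $a$ defines, by the
Poincar\'e residue, a section $\omega_{u}$ of the relative dualizing sheaf. For
$t\neq0$, let $\lambda_{t}(u,v)$ be the value of the Kodaira--Spencer class at
$t$ on the quadratic differential $\omega_{u}\omega_{v}$.

Let $\delta_{p}$ be the vanishing cycle of the node $p$. Since all the
components of $V_{0}$ are rational, these cycles span a Lagrangian subspace of
$H_{1}(V_{t},\mathbb{Q})$. Choose a symplectic basis $(\alpha_{k},\beta_{k})$
in which the $\alpha_{k}$ span this subspace. By the Picard--Lefschetz formula
and the nilpotent orbit theorem \cite{Sch}, the normalized period matrix is
\[
\Pi(t)=\frac{\log t}{2\pi\sqrt{-1}}B+\Pi_{0}(t),\qquad
B_{kl}=\sum_{p}m_{p}\left(\delta_{p}\cdot\beta_{k}\right)
\left(\delta_{p}\cdot\beta_{l}\right),
\]
where $\Pi_{0}$ is holomorphic at $0$ and the $m_{p}$ are positive integers. The
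derivative of the period map is the cup product with the Kodaira--Spencer class
\cite{Gri}. So, up to a non-zero constant,
\[
\lambda_{t}(u,v)=\sum_{k,l}\Pi'_{kl}(t)\int_{\alpha_{k}}\omega_{u}
\int_{\alpha_{l}}\omega_{v}.
\]
Now $\delta_{p}=\sum_{k}(\delta_{p}\cdot\beta_{k})\alpha_{k}$, and
$\int_{\delta_{p}}\omega_{u}$ tends to $2\pi\sqrt{-1}$ times the residue of
$\left.\omega_{u}\right|_{V_{0}}$ on one of the two branches at $p$. Therefore,
for some constant $\gamma\neq0$,
\[
\lim_{t\to0}t\lambda_{t}(u,v)=\gamma\,Q(u,v),\qquad
Q(u,v)=\sum_{p}m_{p}\,\textup{res}_{p}(\omega_{u})\,
\textup{res}_{p}(\omega_{v}).
\]
If $u$ is real, all these residues are real. If they all vanish, then
$\omega_{u}$ is holomorphic on each line, hence zero, and $u=0$ in $R_{a}^{0}$.
Thus $Q$ is positive definite on the real part of $R_{a}^{0}$.

Fix $i$, and take real polynomials $u_{1},u_{2},\ldots$ that form a basis of
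$R_{a-i}^{0}$. By flatness, they remain a basis in degree $a-i$ for the nearby
curves. The $\ell^{i}u_{k}$ are independent in $R_{a}^{0}$, so the matrix
$\left(Q(\ell^{i}u_{k},\ell^{i}u_{l})\right)$ is positive definite. Hence
$\left(\lambda_{t}(\ell^{i}u_{k},\ell^{i}u_{l})\right)$ is invertible for small
$t\neq0$. The lemma holds with $\varphi=\varphi^{0}+t\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ordinary}]
By Proposition \ref{prop.lower}, it is enough to find a germ of order $j$ with
$\tau\leq\mu-\rho_{j}$. If $j>2a$, any cone will do. Otherwise, take
$\varphi$, $\psi$ and $\ell$ as in Lemma \ref{lem.Hodge}, and set
\[
f=\varphi+\ell^{j}\psi.
\]
The Euler vector field sends $f_{i}$ to $d_{i}f_{i}+j\ell^{j}\psi_{i}$. So
$\ell^{j}\psi$ belongs to $df\left(\OO_{X}^{N}\right)$. The graded module of
$\OO_{X}^{r}/df\left(\OO_{X}^{N}\right)$ is then a quotient of
$T/R\,\ell^{j}\psi$, and
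\[
\mu-\tau\geq\sum_{k}\textup{rank}
\left(R_{k}\xrightarrow{\ \ell^{j}\psi\ }T_{k+j}\right).
\]
Composing with $\kappa$, we see that the $k$-th term is at least the rank of the
pairing
\[
R_{k}\times R_{k'}\to\C,\qquad(u,v)\mapsto\lambda\left(\ell^{j}uv\right),
\qquad k+k'=2a-j.
\]
We claim that this rank is $\min(h_{k},h_{k'})$. By symmetry, we may suppose
$0\leq k\leq k'$. Write $j=2i+\epsilon$ with $\epsilon\in\{0,1\}$, so that
$k\leq a-i-\epsilon$. Let $u\in R_{k}$ be non-zero. Then $\ell^{a-i-k}u$ is a
non-zero element of $R_{a-i}$, and the lemma provides $w\in R_{a-i}$ such that
\[
\lambda\left(\ell^{2i}\,\ell^{a-i-k}u\,w\right)\neq0.
\]
The element $v=\ell^{a-i-k-\epsilon}w$ of $R_{k'}$ satisfies
$\lambda\left(\ell^{j}uv\right)\neq0$. So the pairing has rank $h_{k}$, as
claimed, and $\mu-\tau\geq\rho_{j}$.

The last expression of $\tau_{\min}$ follows from (\ref{eq.Laufer}) and
(\ref{eq.invariants}), with $K^{2}=-(a+1)^{2}\nu$.
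\end{proof}

\section{Optimal bound for $\mu/\tau$ and number of moduli.}

We return to an arbitrary isolated complete intersection surface singularity
$X\subset\left(\C^{r+2},0\right)$.

\begin{thm}
\label{thm.ineq}One has
\[
6\tau\geq\frac{3r+5}{r+1}\,\mu+\frac{2}{r+1}\,\mu'+\nu-2+s+5b.
\]
For every $r\geq1$ and $d\geq2$, equality holds for the ordinary germs of
multidegree $(d,\ldots,d)$ with minimal Tjurina number.
\end{thm}

\begin{proof}
By (\ref{eq.Wahl}) and (\ref{eq.Laufer}),
\[
6\tau\geq6\mu-12p_{g}+6b=5\mu+K^{2}+s+5b,
\]
and we apply Proposition \ref{prop.K}. For the germs in the statement, the first
step is an equality by Theorem \ref{thm.ordinary}. The second is an equality by
the remark following (\ref{eq.invariants}).
\end{proof}

\begin{thm}
\label{thm.main}Every isolated complete intersection surface singularity in
$\left(\C^{r+2},0\right)$ satisfies
\[
1\leq\frac{\mu}{\tau}<\frac{6(r+1)}{3r+5}.
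\]
Conversely, every number of the closed interval
$\left[1,\frac{6(r+1)}{3r+5}\right]$ is the limit of $\mu/\tau$ along a sequence
of such singularities, of embedding dimension $r+2$, whose multiplicities tend
to infinity.
\end{thm}

\begin{proof}
The inequalities follow from (\ref{eq.Wahl}) and Theorem \ref{thm.ineq}, since
$\nu\geq2$ and $s\geq1$.

For the converse, let $X_{d,j}$ be an ordinary germ of multidegree
$(d,\ldots,d)$ and of order $j$, with minimal Tjurina number. By
(\ref{eq.invariants}), when $d\to\infty$,
\[
\mu\sim\frac{r(r+1)}{2}\,d^{r+2},
\]
whereas $\mu'$, $\nu=d^{r}$, $s$ and $b=2g$ are $O\left(d^{r+1}\right)$. The
equality case of Theorem \ref{thm.ineq} shows that $\tau/\mu$ tends to
$\frac{3r+5}{6(r+1)}$ along the sequence $X_{d,1}$. On the other hand,
$\tau/\mu=1$ for $X_{d,j}$ when $j>2a$. By Theorem \ref{thm.ordinary} and
(\ref{eq.rho}), passing from $j$ to $j+1$ changes $\tau/\mu$ by at most $g/\mu$,
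which tends to $0$. So every number between $\frac{3r+5}{6(r+1)}$ and $1$ is the
limit of $\tau/\mu$ along $X_{d,j(d)}$ for a suitable choice of $j(d)$.
\end{proof}

As mentioned in the introduction, the strict inequality has a second proof.
Enokizono \cite[Theorem 0.1]{Eno} shows that
$12(r+1)p_{g}\leq(3r+1)(\mu+b-s)$. When this is inserted in (\ref{eq.Wahl}), the
term $-b$ absorbs the new term in $b$, and one gets
$\mu-\tau<\frac{3r+1}{6r+6}\mu$.

Theorem \ref{thm.ordinary} also solves, for ordinary germs, the analogue of the
moduli problem of Zariski \cite{Zar}. The equations of the ordinary germs of a
given multidegree form an open subset of $\mathcal{V}=\bigoplus_{i}\mm^{d_{i}}
\subset\OO^{r}$. Their \emph{number of moduli} is the smallest codimension of an
analytic equivalence class in this subset. Since $\tau\leq\mu$ is bounded, these
germs are determined by their jets of some fixed order, and codimensions are
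taken in such a jet space.

\begin{prop}
\label{prop.moduli}The number of moduli of the ordinary germs of multidegree
$(d_{1},\ldots,d_{r})$ is
\[
\tau_{\min}+N-\sum_{i=1}^{r}\sum_{k<d_{i}}h_{k}.
\]
\end{prop}

\begin{proof}
Let $I=(f_{1},\ldots,f_{r})$ and $M=df\left(\OO^{N}\right)+I\OO^{r}$. The tangent
space at $f$ to its class is contained in $M\cap\mathcal{V}$. The class contains
the orbit of $f$ under the changes of coordinates and the invertible matrices
$(c_{ik})$ with $c_{ik}\in\mm^{d_{i}-d_{k}}$, where $\mm^{n}=\OO$ for $n\leq0$.
Since the initial forms are a regular sequence, the tangent space to this orbit
is
\[
M_{0}=df\left(\mm\OO^{N}\right)+\left(I\OO^{r}\cap\mathcal{V}\right).
\]

Suppose that a vector field $\xi$ satisfies $df(\xi)\in\mathcal{V}+I\OO^{r}$.
Then the constant vector field $\xi(0)$ is tangent to the cone
$\{\varphi=0\}$. This cone has an isolated singular point, so $\xi(0)=0$. It
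follows that $M\cap\mathcal{V}=M_{0}$, and that
\[
\dim\OO^{r}/\left(\mathcal{V}+M\right)
=\dim\OO^{r}/\left(\mathcal{V}+I\OO^{r}\right)-N
=\sum_{i}\sum_{k<d_{i}}h_{k}-N.
\]
The class of $f$ therefore has codimension
$\dim\mathcal{V}/(M\cap\mathcal{V})=\tau+N-\sum_{i}\sum_{k<d_{i}}h_{k}$, and we
conclude by Theorem \ref{thm.ordinary}.
\end{proof}

\begin{example}
For surfaces in $\left(\C^{4},0\right)$, the optimal bound is $18/11$. Table
\ref{tab} gives the invariants of some ordinary germs. In multidegree
$(13,13)$, the quotient
\[
\frac{\mu}{\tau_{\min}}=\frac{69120}{45800}=1.509\ldots
\]
already exceeds the bound $3/2$ that holds for hypersurfaces.

\begin{table}[h]
\begin{tabular}{ccccc}
$(d_{1},d_{2})$ & $(2,2)$ & $(2,3)$ & $(3,3)$ & $(13,13)$\\
\hline
$\nu$ & $4$ & $6$ & $9$ & $169$\\
$g$ & $1$ & $4$ & $10$ & $1860$\\
$p_{g}$ & $1$ & $5$ & $15$ & $13520$\\
$\mu$ & $7$ & $29$ & $80$ & $69120$\\
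$\tau_{\min}$ & $7$ & $27$ & $70$ & $45800$\\
\hline
Number of moduli & $1$ & $12$ & $44$ & $42164$
\end{tabular}
\medskip
\caption{\label{tab}Ordinary surface singularities in $\left(\C^{4},0\right)$.}
\end{table}
\end{example}

\end{document}
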